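\documentclass[12pt]{article}
\usepackage{times,a4wide,amsmath,latexsym,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\OL}{{\mathcal{OL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Column and row Rosenthal spaces: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Lindenstrauss and Rosenthal from 1969 says that for
$1<p<\infty$ every non-Hilbertian complemented subspace of $L_p$ is an
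$\cL_p$-space. Junge, Nielsen and Oikhberg disproved the operator space
analogue for $2<p<\infty$: their column and row Rosenthal spaces are
completely complemented in a noncommutative $L_p$-space and contain
completely complemented copies of $\ell_p$, but they are not $\OL_p$-spaces,
even in the rectangular sense. We give a short proof of this theorem which
uses only elementary matrix inequalities and Pisier's formula for the
completely bounded norm. The proof also gives an explicit inequality between
the defining weights and the $\OL_p$-constant.
\end{abstract}

\section*{Introduction}

In 1969 Lindenstrauss and Rosenthal \cite{LR} proved that for $1<p<\infty$
the only complemented subspaces of $L_p$ which fail to be $\cL_p$-spaces are
Hilbertian. A year later Rosenthal \cite{R} found that for $p>2$ suitable
independent random variables span a complemented subspace of a new kind, the
intersection of $\ell_p$ with a weighted $\ell_2$-space.

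The operator space counterparts of the $\cL_p$-spaces are the $\OL_p$-spaces
of \cite{ER} and \cite{JNRX}. Their local models are finite $\ell_p$-sums of
Schatten classes of square matrices. Allowing rectangular matrices, one gets
the larger class of rectangular $\OL_p$-spaces. Junge, Nielsen and Oikhberg
\cite{JNO} equipped the weighted $\ell_2$-part of Rosenthal's space with the
column or the row structure, and obtained operator spaces $X_{p,c_p}(\sigma)$
and $X_{p,r_p}(\sigma)$, where $\sigma=(\sigma_k)$ is the sequence of
weights. Their main result is the following. {\em Let $2<p<\infty$ and suppose
that $\sum_{\sigma_k\le\varepsilon}\sigma_k^{2p/(p-2)}=\infty$ for every
$\varepsilon>0$. Then, up to complete isomorphism, both spaces are completely
complemented in a noncommutative $L_p$-space and contain $\ell_p$ completely
complemented, but neither is a rectangular $\OL_p$-space.} See
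\cite[Introduction, Proposition 2.1 and Theorem 2.17]{JNO}; we follow the
numbering of the arXiv version. The purpose of this paper is to give an
elementary proof of this result, which is Theorem \ref{main} below.

The proof in \cite{JNO} is the only earlier one known to us. It obtains the
complementation from the noncommutative Rosenthal inequalities of Junge and
Xu \cite{JX}. For the negative assertion it first describes the rectangular
$\OL_p$-subspaces of $\ell_p\oplus_pC_p\oplus_pR_p$. This step depends on
non-embedding theorems for $S_p$ due to Pisier \cite{P2} and Sukochev
\cite{Su}, on Raynaud's work on ultrapowers \cite{Ra}, and on $L_p$-modules.
A factorization theorem, proved with extensions of completely bounded maps and
estimates of $s$-numbers, then rules out a special class of weights. General
weights are reduced to these by Pe{\l}czy\'nski's decomposition method.

We need none of these results. We keep from \cite[Theorem 2.16]{JNO} the idea
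of sorting the blocks of a local model by their size, and, as in \cite[Lemma
2.7]{JNO}, we test completely bounded maps on rows and columns. The point is
that a count of matrix units bounds the {\em total number of columns} in the
tall blocks. Hence the tall blocks together form a Hilbertian space, while on
the other blocks the column square function is dominated by the row square
function. This gives an inequality which holds on the whole Rosenthal space,
and we finish by evaluating it on multiples of the basis vectors.

The paper is arranged as follows. Section \ref{sec0} fixes the notation.
Section \ref{sec1} contains the two complementation statements. Here the
Junge--Xu inequalities are replaced by a trace inequality of Naor and
Schechtman \cite{NS}, for which we give a short proof. In Section \ref{sec2}
we prove the negative assertion; that argument uses nothing from Section
\ref{sec1} except the definitions, and it also covers the direct sums of
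\cite[Theorem 2.18]{JNO}. The other spaces studied in \cite{JNO} are not
considered here.

\setcounter{section}{-1}
\section{Notation and preliminaries}
\label{sec0}

Throughout, $2<p<\infty$, and $p'$, $q$ and $r$ are given by
\[
\frac1p+\frac1{p'}=1,\qquad q=\frac p2,\qquad \frac1p+\frac1r=\frac12 .
\]
Thus $r=2p/(p-2)$ and $1/q+2/r=1$. We write $\|x\|_s=(\tr|x|^s)^{1/s}$ for
the Schatten norms, $S_p$ for the Schatten class on $\ell_2$, and $e_{ij}$
for the matrix units. The spaces $C_p$, $R_p$ and $\ell_p$ are the first
column, the first row and the diagonal of $S_p$. The space $S_p^{n,m}$
consists of the matrices with $n$ rows and $m$ columns, and
$S_p^n=S_p^{n,n}$. All $\ell_p$-sums are realized by block diagonal matrices.

Every operator space below is a subspace of the noncommutative $L_p$-space
$L_p(\Omega;S_p)$ for some probability space $\Omega$, which is a single
point except in Theorem \ref{compl} and its application. For such a subspace
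$E$, the space $S_p^n[E]$ is $M_n\otimes E$ with the norm
$(\bE\|\cdot\|_p^p)^{1/p}$, the Schatten norm being taken on
$\ell_2^n\otimes\ell_2$. We abbreviate ``completely bounded'' to cb. The only
result we need from operator space theory is Pisier's formula \cite[Lemma
1.7]{P1}.

\begin{proposition}
\label{pisier}
For a linear map $T:E\to F$ between operator spaces,
\[
\|T\|_{cb}=\sup_n\|\mathrm{id}\otimes T:S_p^n[E]\to S_p^n[F]\|.
\]
\end{proposition}

For a finite family $x=(x_k)_{k=1}^n$ in a subspace $E$ of $S_p$ we put
\[
\|x\|_{\col}=\Big\|\sum_kx_k^*x_k\Big\|_q^{1/2},\qquad
\|x\|_{\row}=\Big\|\sum_kx_kx_k^*\Big\|_q^{1/2}.
\]
These are the norms of $\sum e_{k1}\otimes x_k$ and $\sum e_{1k}\otimes x_k$
in $S_p^n[E]$. Hence they are continuous norms on $E^n$, and passing from $x$
to $Tx=(Tx_k)$ multiplies them by at most $\|T\|_{cb}$. Their $p$th powers
are additive over $\ell_p$-sums.

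An operator space $V$ is a {\em rectangular $\OL_{p,\lambda}$-space} if it
has a family of subspaces $F_\alpha$, directed by inclusion and with dense
union, such that for each $\alpha$ there are a finite sum
$E=(\bigoplus_iS_p^{n_i,m_i})_p$ and an isomorphism $T:E\to F_\alpha$ with
$\|T\|_{cb}\|T^{-1}\|_{cb}\le\lambda$. It is a {\em rectangular
$\OL_p$-space} if this holds for some $\lambda\ge1$, and an {\em
$\OL_p$-space} if moreover one can always take $n_i=m_i$.

We shall use three standard facts about matrices. First, if $0\le a\le b$ and
$\varphi$ is nondecreasing, then $\tr\varphi(a)\le\tr\varphi(b)$ by the
min-max principle. Second, if $a\ge0$ has rank at most $N$, then H\"older's
inequality for the eigenvalues gives
\begin{equation}
\label{rank}
\|a\|_q\le\tr a\le N^{2/r}\|a\|_q .
\end{equation}
Third,
\begin{equation}
\label{diag}
\sum_k\|x_k\|_p^p\le\Big\|\sum_kx_k^*x_k\Big\|_q^q .
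\end{equation}
Indeed, the block matrix $(x_jx_k^*)_{j,k}$ has the same nonzero eigenvalues
as $\sum x_k^*x_k$, and its block diagonal is an average of unitary
conjugates of it.

\section{The Rosenthal spaces and their complementation properties}
\label{sec1}

Let $\sigma=(\sigma_k)$ be a sequence of strictly positive numbers. Following
\cite{JNO}, we let $X_{p,c_p}(\sigma)$ be the closed span of the vectors
\[
g_k=(e_{kk},\sigma_ke_{k1})\in\ell_p\oplus_pC_p,\qquad k\in\bN .
\]
For a finite family $(x_k)$ in $S_p^n$ we thus have
\begin{equation}
\label{norm}
\Big\|\sum_kx_k\otimes g_k\Big\|^p
=\sum_k\|x_k\|_p^p+\Big\|\sum_k\sigma_k^2x_k^*x_k\Big\|_q^q .
\end{equation}
The space $X_{p,r_p}(\sigma)\subseteq\ell_p\oplus_pR_p$ consists of the
transposes of the elements of $X_{p,c_p}(\sigma)$. The condition on the
weights in the main theorem is
\begin{equation}
\label{cond}
\sum_{\sigma_k\le\varepsilon}\sigma_k^r=\infty
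\qquad\mbox{for every }\varepsilon>0 .
\end{equation}
It implies $\liminf\sigma_k=0$, and it holds in particular when
$\sigma_k\to0$ and $\sigma\notin\ell_r$.

Copies of $\ell_p$ are found just as in the commutative case.

\begin{proposition}
\label{lp}
For every $A\subseteq\bN$ the coordinate projection of $X_{p,c_p}(\sigma)$
onto the closed span of $(g_k)_{k\in A}$ is completely contractive. If
$\sum_{k\in A}\sigma_k^r<\infty$, this span is cb-isomorphic to $\ell_p(A)$.
\end{proposition}

\bproof
Deleting terms does not increase the right side of \eqref{norm}, which proves
the first statement. The second follows from \eqref{norm} and
\[
\Big\|\sum_{k\in A}\sigma_k^2x_k^*x_k\Big\|_q
\le\sum_{k\in A}\sigma_k^2\|x_k\|_p^2
\le\Big(\sum_{k\in A}\sigma_k^r\Big)^{2/r}
\Big(\sum_{k\in A}\|x_k\|_p^p\Big)^{1/q}.
\]
\eproof

Our next aim is to embed $X_{p,c_p}(\sigma)$ into $L_p(\Omega;S_p)$. The
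following inequality is due, with a better constant, to Naor and Schechtman
\cite[Section 7]{NS}. Since the constant is unimportant here, a comparison of
spectral projections is enough to prove it.

\begin{lemma}
\label{trace}
If $a$ and $b$ are positive semidefinite matrices, then
\[
\tr\big(a(a+b)^{q-1}\big)\le8^q\big(\tr(ab^{q-1})+\tr(a^q)\big).
\]
\end{lemma}

\bproof
Fix $t>0$ and put $e=1_{(t,\infty)}(b)$, $e'=1-e$ and
$f=1_{(2t,\infty)}(a+b)$. Since $(e-e')a(e-e')\ge0$, we have
$a\le2eae+2e'ae'$. By functional calculus, $b-2t\le(b-2t)_+-te'$. Therefore
\[
a+(a+b-2t)\le4eae+(b-2t)_++e'(4a-t)_+e' .
\]
Apply $\tr(f\,\cdot)$ to both sides. The three terms on the right are
positive, so
\[
\tr(fa)+\tr(a+b-2t)_+\le4\tr(ea)+\tr(b-2t)_++\tr(4a-t)_+ .
\]
As $\tr(b-2t)_+\le\tr(a+b-2t)_+$, we get
\[
\tr\big(a1_{(2t,\infty)}(a+b)\big)
\le4\tr\big(a1_{(t,\infty)}(b)\big)+\tr(4a-t)_+ .
\]
Integration over $(0,\infty)$ against $(q-1)t^{q-2}\,dt$ gives
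\[
2^{1-q}\tr\big(a(a+b)^{q-1}\big)\le4\tr(ab^{q-1})+\frac{4^q}{q}\tr(a^q),
\]
which implies the lemma.
\eproof

The next lemma is a Rosenthal inequality of a known type, compare \cite{JX}.
We derive it from Lemma \ref{trace} in the way used in \cite{NS} for sums
over random subsets. Poisson variables shorten the computation, thanks to the
identity
\begin{equation}
\label{poisson}
\bE\,\nu\varphi(\nu)=\mu\,\bE\,\varphi(\nu+1),
\end{equation}
familiar from the Chen--Stein method. Here $\nu$ is Poisson with mean $\mu$
and $\varphi\ge0$; the identity just says that
$j\,{\mathbb P}(\nu=j)=\mu\,{\mathbb P}(\nu=j-1)$.

\begin{lemma}
\label{moment}
Let $(a_k)$ be a finite family of positive semidefinite matrices and let
$\nu_k$ be independent Poisson variables with means $\mu_k$. Then
\[
\bE\Big\|\sum_k\nu_ka_k\Big\|_q^q
\le q8^q\sum_k\mu_k\|a_k\|_q^q+8^{q^2}\Big\|\sum_k\mu_ka_k\Big\|_q^q .
\]
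\end{lemma}

\bproof
Put $S=\sum\nu_ka_k$ and $M=\sum\mu_ka_k$. We apply \eqref{poisson} to each
$\nu_k$, keeping the other variables fixed, and then use Lemma \ref{trace}:
\begin{align*}
\bE\|S\|_q^q&=\sum_k\bE\,\nu_k\tr(a_kS^{q-1})
=\sum_k\mu_k\,\bE\tr\big(a_k(a_k+S)^{q-1}\big)\\
&\le8^q\,\bE\tr(MS^{q-1})+8^q\sum_k\mu_k\|a_k\|_q^q .
\end{align*}
By the inequalities of H\"older and Young,
\[
8^q\tr(MS^{q-1})\le8^q\|M\|_q\|S\|_q^{q-1}
\le\frac{8^{q^2}}{q}\|M\|_q^q+\Big(1-\frac1q\Big)\|S\|_q^q .
\]
Since $\bE\|S\|_q^q$ is finite, the last term can be absorbed on the left.
\eproof

The maps in the following proof are modelled on those of \cite{R} and
\cite[Proposition 2.1]{JNO}, with square roots of Poisson variables in place
of three-valued variables.

\begin{theorem}
\label{compl}
For every strictly positive sequence $\sigma$, the space $X_{p,c_p}(\sigma)$
is cb-isomorphic to a cb-complemented subspace of $L_p(\Omega;S_p)$, where
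$\Omega=[0,1]$. The constants depend only on $p$.
\end{theorem}

\bproof
Let $\nu_k$ be independent Poisson variables on $\Omega$ with means
$\mu_k=\sigma_k^r$, and put $f_k=\mu_k^{-1/p}\sqrt{\nu_k}$ and
$\phi_k=\mu_k^{-1/p'}\sqrt{\nu_k}$. Since $\nu_k$ is integer valued and
$p'<2$, we have $\nu_k^{p'/2}\le\nu_k$. Hence
\begin{equation}
\label{dual}
\bE\,\phi_kf_k=1,\qquad\bE\,\phi_k^{p'}\le1,\qquad
\bE\,\phi_k^2=\mu_k^{-2/r}=\sigma_k^{-2}.
\end{equation}
Define $u:X_{p,c_p}(\sigma)\to L_p(\Omega;C_p)$ and
$v:L_p(\Omega;C_p)\to X_{p,c_p}(\sigma)$, at first on finite sums, by
\[
ug_k=f_ke_{k1},\qquad
v\Big(\sum_kh_ke_{k1}\Big)=\sum_k\bE(\phi_kh_k)\,g_k .
\]
Then $vu=\mathrm{id}$. Right multiplication by $e_{11}$ is a completely
contractive projection of $L_p(\Omega;S_p)$ onto $L_p(\Omega;C_p)$, so it
remains to bound the cb-norms of $u$ and $v$.

Let $(x_k)$ be a finite family in $S_p^n$ and put
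$a_k=\mu_k^{-1/q}x_k^*x_k$. Then
\[
\Big\|\sum_kx_k\otimes ug_k\Big\|^p=\bE\Big\|\sum_k\nu_ka_k\Big\|_q^q,
\qquad\mu_k\|a_k\|_q^q=\|x_k\|_p^p,\qquad\mu_ka_k=\sigma_k^2x_k^*x_k .
\]
Lemma \ref{moment} and \eqref{norm} therefore give
$\|u\|_{cb}^p\le\max(q8^q,8^{q^2})$.

Next let $h=\sum h_k\otimes e_{k1}$ be a finite sum with
$h_k\in L_p(\Omega;S_p^n)$, so that $\|h\|^p=\bE\|\sum h_k^*h_k\|_q^q$. Its
image under $\mathrm{id}\otimes v$ is $\sum x_k\otimes g_k$, where
$x_k=\bE(\phi_kh_k)$. By H\"older's inequality, \eqref{dual} and
\eqref{diag},
\[
\sum_k\|x_k\|_p^p\le\bE\sum_k\|h_k\|_p^p\le\|h\|^p .
\]
By the Cauchy--Schwarz inequality and \eqref{dual},
$\sigma_k^2\|x_k\xi\|^2\le\bE\|h_k\xi\|^2$ for all $\xi\in\ell_2^n$. This
means that $\sigma_k^2x_k^*x_k\le\bE\,h_k^*h_k$, whence
\[
\Big\|\sum_k\sigma_k^2x_k^*x_k\Big\|_q^q
\le\Big\|\bE\sum_kh_k^*h_k\Big\|_q^q\le\|h\|^p .
\]
Thus $\|v\|_{cb}^p\le2$ by \eqref{norm}.
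\eproof

\section{The local structure of the column and row Rosenthal spaces}
\label{sec2}

We begin with the effect of having few rows or few columns.

\begin{lemma}
\label{few}
Let $x=(x_k)$ be a finite family in a finite sum
$(\bigoplus_iS_p^{n_i,m_i})_p$ and let $N\in\bN$.
\begin{itemize}
\item[(i)] If $n_i\le N$ for all $i$, then
$\|x\|_{\col}\le N^{1/r}\|x\|_{\row}$.
\item[(ii)] If $\sum_im_i\le N$, then
$(\sum_k\|x_k\|^2)^{1/2}\le N^{1/r}\|x\|_{\col}$.
\end{itemize}
\end{lemma}

\bproof
In (i) it suffices to treat a single block, since the $p$th powers of both
sides are additive. Then $\sum x_kx_k^*$ has rank at most $N$, and
\eqref{rank} gives
\[
\|x\|_{\col}^2\le\tr\sum_kx_k^*x_k=\tr\sum_kx_kx_k^*
\le N^{2/r}\|x\|_{\row}^2 .
\]
In (ii) the matrix $\sum x_k^*x_k$ has rank at most $N$, so \eqref{rank}
gives $\sum\|x_k\|^2\le\tr\sum x_k^*x_k\le N^{2/r}\|x\|_{\col}^2$.
\eproof

We shall work in the space $W=\ell_p(R_p)\oplus_pC_p$. Let $J:W\to C_p$ be
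the projection onto the second summand, and for a finite family $x$ in $W$
put
\[
h(x)=\|Jx\|_{\col}=\Big(\sum_k\|Jx_k\|^2\Big)^{1/2}.
\]
By Lemma \ref{few}(i) with $N=1$ and density,
$\|\cdot\|_{\col}\le\|\cdot\|_{\row}$ on $\ell_p(R_p)$. Consequently every
finite family $x$ in $W$ satisfies
\begin{equation}
\label{key}
h(x)\le\|x\|_{\col}\le\|x\|_{\row}+h(x).
\end{equation}

The following lemma is the main step.

\begin{lemma}
\label{split}
Let $E=(\bigoplus_iS_p^{n_i,m_i})_p$ be a finite sum, and let $T$ be an
isomorphism of $E$ onto a subspace $F$ of $W$ with
$\|T\|_{cb}\|T^{-1}\|_{cb}\le\lambda$. Then every finite family $x$ in $F$ is
the sum of two families $y$ and $z$ in $F$ such that
\[
\|y\|_{\col}\le3\lambda^2\|x\|_{\row}
\qquad\mbox{and}\qquad
\Big(\sum_k\|z_k\|^2\Big)^{1/2}\le3\lambda^2\|x\|_{\col}.
\]
\end{lemma}

\bproof
Normalize $T$ so that $\|T^{-1}\|_{cb}=1$, and choose an integer $N$ with
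$2\lambda\le N^{1/r}\le3\lambda$. Write $E=E_0\oplus_pE_1$, where $E_0$ is
the sum of the blocks with fewer than $N$ rows and $E_1$ is the sum of the
remaining blocks. Let $m=\sum_{n_i\ge N}m_i$ be the total number of columns
of $E_1$. We claim that $m\le N$.

For $1\le j\le m$ let $e^{(j)}$ be a family of $N$ distinct matrix units of
$E_1$ lying in its $j$th column. Then $\|e^{(j)}\|_{\col}=N^{1/2}$ and
$\|e^{(j)}\|_{\row}=N^{1/p}$. By the right half of \eqref{key},
\[
N^{1/2}\le\|Te^{(j)}\|_{\col}\le\lambda N^{1/p}+h(Te^{(j)})
\le\tfrac12N^{1/2}+h(Te^{(j)}),
\]
so that $h(Te^{(j)})^2\ge N/4$. Now let $e=(e_l)$ be the family of all these
$mN$ matrix units. Since $\sum e_l^*e_l$ is $N$ times a projection of rank
$m$, we have $\|e\|_{\col}=N^{1/2}m^{1/p}$. By the left half of \eqref{key},
\[
\frac{mN}4\le\sum_{j=1}^mh(Te^{(j)})^2=h(Te)^2\le\|Te\|_{\col}^2
\le\lambda^2Nm^{2/p}.
\]
Hence $m\le(2\lambda)^r\le N$, as claimed.

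Let $P_0$ and $P_1$ be the coordinate projections of $E$ onto $E_0$ and
$E_1$; they are completely contractive. Put $y=TP_0T^{-1}x$ and
$z=TP_1T^{-1}x$. Part (i) of Lemma \ref{few} applies to $E_0$, and by the
claim part (ii) applies to $E_1$. This gives both estimates with the constant
$\lambda N^{1/r}\le3\lambda^2$.
\eproof

We can now bound the small weights in terms of the $\OL_p$-constant. Only the
case $Y=\{0\}$ is needed for the main theorem.

\begin{theorem}
\label{quant}
Let $Y$ be a closed subspace of $\ell_p(R_p)$. If
$V=Y\oplus_pX_{p,c_p}(\sigma)$ is a rectangular $\OL_{p,\lambda}$-space, then
\[
\Big(\sum_{\sigma_k\le1/(6\lambda^2)}\sigma_k^r\Big)^{1/r}\le10\lambda^2 .
\]
\end{theorem}

\bproof
We regard $Y\oplus_p\ell_p$ as a subspace of $\ell_p(R_p)$, and thereby $V$
as a subspace of $W$. For $w\in V$, the $k$th coordinate $(Jw)_k$ of $Jw$ is
$\sigma_k$ times the $k$th coordinate of the $\ell_p$-component of $w$. Thus
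$|(Jw)_k|\le\sigma_k\|w\|$.

Let $A$ be a nonempty finite set on which $\sigma_k\le1/(6\lambda^2)$. For
families $x=(x_k)_{k\in A}$ in $V$ consider the seminorm
\[
d(x)=\Big(\sum_{k\in A}|(Jx_k)_k|^2\Big)^{1/2}.
\]
It satisfies
\[
d(x)\le h(x)\le\|x\|_{\col}\qquad\mbox{and}\qquad
d(x)\le\frac1{6\lambda^2}\Big(\sum_{k\in A}\|x_k\|^2\Big)^{1/2}.
\]
Suppose that $x$ lies in one of the subspaces $F_\alpha$ from the definition
of a rectangular $\OL_{p,\lambda}$-space, and write $x=y+z$ as in Lemma
\ref{split}. Using the first bound for $y$ and the second for $z$, we obtain
\begin{equation}
\label{final}
d(x)\le3\lambda^2\|x\|_{\row}+\tfrac12\|x\|_{\col}.
\end{equation}
Both sides are continuous in $x$, and the $F_\alpha$ are directed with dense
union. Hence \eqref{final} holds for all families $(x_k)_{k\in A}$ in $V$.

Take $x_k=\sigma_k^{r/p}g_k$, with the coefficients used in \cite[Lemma
7]{R}, and put $s=\sum_{k\in A}\sigma_k^r$. Then
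$Jx_k=\sigma_k^{r/2}e_{k1}$, and
\[
d(x)=h(x)=s^{1/2},\qquad
\|x\|_{\row}^p=\sum_{k\in A}\sigma_k^r(1+\sigma_k^p)\le2s .
\]
Now \eqref{final} and \eqref{key} give
\[
s^{1/2}\le\big(3\lambda^2+\tfrac12\big)(2s)^{1/p}+\tfrac12s^{1/2}.
\]
Therefore $s^{1/r}\le2^{1/p}(6\lambda^2+1)\le10\lambda^2$. Since $A$ was
arbitrary, the theorem follows.
\eproof

We arrive at the theorem of Junge, Nielsen and Oikhberg.

\begin{theorem}
\label{main}
Let $2<p<\infty$, let $\sigma$ satisfy \eqref{cond}, and let $X$ be
$X_{p,c_p}(\sigma)$ or $X_{p,r_p}(\sigma)$. Then:
\begin{itemize}
\item[(i)] $X$ is cb-isomorphic to a cb-complemented subspace of
$L_p([0,1];S_p)$.
\item[(ii)] $X$ has a cb-complemented subspace cb-isomorphic to $\ell_p$. In
particular $X$ is not isomorphic to a Hilbert space.
\item[(iii)] $X$ is not a rectangular $\OL_p$-space, and hence not an
$\OL_p$-space.
\end{itemize}
\end{theorem}

\bproof
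Let $X=X_{p,c_p}(\sigma)$. Part (i) is Theorem \ref{compl}. Since
$\liminf\sigma_k=0$, there is an infinite set $A$ with
$\sum_{k\in A}\sigma_k^r<\infty$, and Proposition \ref{lp} gives (ii). Part
(iii) follows from \eqref{cond} and Theorem \ref{quant} with $Y=\{0\}$.

Transposition preserves Schatten norms, so by Proposition \ref{pisier} a map
$T$ has the same cb-norm as the map $x^t\mapsto(Tx)^t$ between the transposed
spaces. Transposition exchanges $X_{p,c_p}(\sigma)$ with $X_{p,r_p}(\sigma)$
and $S_p^{n,m}$ with $S_p^{m,n}$, and it maps $\ell_p$ and $L_p([0,1];S_p)$
onto themselves. The row case therefore follows from the column case.
\eproof

Since $R_p$ and $X_{p,r_p}(\sigma)$ are subspaces of $\ell_p(R_p)$, Theorem
\ref{quant} also contains \cite[Theorem 2.18]{JNO}:

\begin{cor}
If $\sigma$ satisfies \eqref{cond} and $Y$ is one of $R_p$, $\ell_p(R_p)$ and
$X_{p,r_p}(\sigma)$, then $Y\oplus_pX_{p,c_p}(\sigma)$ is not a rectangular
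$\OL_p$-space.
\end{cor}

\begin{rem}\rm
Condition \eqref{cond} is also necessary for part (iii) of Theorem
\ref{main}. Suppose that it fails for some $\varepsilon>0$ and put
$A=\{k\mid\sigma_k\le\varepsilon\}$. By \eqref{norm} and \eqref{diag}, the
sequence $(\sigma_k^{-1}g_k)_{k\notin A}$ is cb-equivalent to
$(e_{k1})_{k\notin A}$. Proposition \ref{lp} then shows that
$X_{p,c_p}(\sigma)$ is cb-isomorphic to the direct sum of $\ell_p(A)$ and a
column space, which is a rectangular $\OL_p$-space. In particular the
exponent $2p/(2p-2)$ printed in the introduction of the arXiv version of
\cite{JNO} should be read as $2p/(p-2)$, as it is in the body of that paper.
\end{rem}

\end{document}
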